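\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\gS}{\mathfrak S}
\newcommand{\vt}{\vartheta}\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}\newcommand{\vk}{\varkappa}
\newcommand{\la}{\lambda}\newcommand{\ul}{\underline}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

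\title[Cycle packings and the measure of the spectrum]
{Cycle packings and the measure of the spectrum of magnetic
Schr\"odinger operators on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the size of the spectrum of Schr\"odinger operators on periodic
discrete graphs, uniformly in the periodic magnetic and electric potentials.
Korotyaev and Saburova bounded the total length of the bands by $4\beta$,
where $\beta$ is the Betti number of the fundamental graph, and later by
$4\cI$, where $\cI$ is the least number of edges meeting all cycles with
non-zero index. We obtain a bound which never exceeds $4\cI$ and is comparable
to the fractional packing number of these cycles. For specific graphs it gains
a factor of order $\log\beta$, and for matrix-valued operators it is optimal,
up to an absolute constant, on every graph. For the lattice $\Z^d$ with periods
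$p_1,\dots,p_d$ we find the sharp constant: the supremum of the Lebesgue
measure of the spectrum is $(4+o(1))\,p_1\cdots p_d/\min p_k$ as
$\min p_k\to\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
Let $H_\alpha$ be a Schr\"odinger operator with a periodic magnetic potential
$\alpha$ and a periodic electric potential $Q$ on a $\Z^d$-periodic discrete
graph. Its spectrum is a union of finitely many bands $\sigma_n(H_\alpha)$,
which may overlap. We look for upper bounds, valid for all $\alpha$ and $Q$, on
the Lebesgue measure $|\sigma(H_\alpha)|$ and on the total bandwidth
$\gS(H_\alpha)=\sum_n|\sigma_n(H_\alpha)|$.

On $\Z$ both quantities are at most $4$, see Deift and Simon \cite{DS83} and
Last \cite{L92}. Kutsenko \cite{Ku15} extended this estimate to Jacobi
operators with matrix coefficients. For $\Z^2$ with periods $p_1,p_2$ he proved
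$|\sigma(H_0)|\le4(p_1+p_2)$, see \cite{Ku10}, \cite{Ku15}. He also found
potentials with $|\sigma(H_0)|$ close to $4\max\{p_1,p_2\}$, and left open the
gap between the two expressions.

General periodic graphs were treated by Korotyaev and Saburova, beginning with
\cite{KS14}. The main estimate of \cite{KS17} is $\gS(H_\alpha)\le4\beta$,
where $\beta$ is the Betti number of the fundamental graph. In \cite{KS20} (for
$\alpha=0$) and \cite{KS18} they improved it to
\begin{equation}\label{old}
|\sigma(H_\alpha)|\le\gS(H_\alpha)\le4\cI,
\end{equation}
with an invariant $\cI\le\beta$ recalled in Subsection \ref{ss:cyc}. To our
knowledge, \eqref{old} is the best previous bound of this type. Lower bounds
depending on the potentials were obtained in \cite{KS22}, \cite{KS23}. For the
large coupling limit see Saburova \cite{S26} and the criterion of Fillman
discussed there.

The estimate \eqref{old} comes from removing all edges which carry the
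quasimomentum, at the price $4$ per edge. We show that it suffices to
distribute lengths over the edges so that every cycle which feels the
quasimomentum is long. Our goals are the following:

{\it 1) to sharpen \eqref{old} on arbitrary periodic graphs, in terms of
fractional packings of cycles (Theorem \ref{T1});

2) to determine, up to an absolute constant and for every graph, the largest
measure of the spectrum of matrix-valued operators (Theorem \ref{T2});

3) to find the sharp constant for the lattice $\Z^d$ with large periods, and so
to close asymptotically the gap left in \cite{Ku15} (Theorem \ref{T3}).}

For the first two goals we express the eigenvalue counting function through a
unitary scattering matrix on edges, as was done by Smilansky \cite{Sm07} and by
Gnutzmann and Smilansky \cite{GS19}. We subdivide the edges, apply to each edge
its own majorant of Chebyshev--Markov--Stieltjes type (cf. Vaaler \cite{V85}),
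and integrate over the energy. Long edges are removed as in \cite{Ku15},
\cite{KS17}. For the third goal we combine the complex gauge transformation of
Combes and Thomas \cite{CT73}, Jensen's formula and the spectral averaging of
Birman and Solomyak \cite{BS75} with a geometric lemma on thin sets. That lemma
is in the spirit of the tangent fields of measures studied in \cite{AM16}.

\subsection{Magnetic Schr\"odinger operators and their fibers}
We use the setting of \cite{KS17}. Let $\Gamma=(V,\cE)$ be a connected locally
finite graph, loops and multiple edges being allowed, on which $\Z^d$ acts
freely with a finite quotient. The quotient $\Gamma_*=(V_*,\cE_*)$ is the
\emph{fundamental graph}. We put $\nu=\#V_*$ and $\beta=\#\cE_*-\nu+1$. The
sets of oriented edges are $\cA$ and $\cA_*$, the inverse of an edge $e$ is
$\ul e$, and $\vk_v$ is the degree of $v$. A \emph{1-form} is a function on
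oriented edges which changes sign under $e\mapsto\ul e$. Its sum along a closed
path is its \emph{flux}. Given a real periodic 1-form $\alpha$ and a real
periodic function $Q$, we set
$$
(H_\alpha f)(v)=\sum_{e=(v,u)\in\cA}\big(f(v)-e^{i\alpha(e)}f(u)\big)+Q(v)f(v),
\qquad f\in\ell^2(V).
$$
Choose one vertex in each orbit. An edge from $v+m$ to $u+m'$, where $u,v$ are
chosen vertices, has the \emph{index} $\tau(e)=m'-m\in\Z^d$. This defines a
1-form $\tau=(\tau_1,\dots,\tau_d)$ on $\Gamma_*$. By Floquet theory
\cite[Theorem 3.1]{KS17}, $H_\alpha$ is the direct integral over
$\vt\in\T^d=\R^d/(2\pi\Z)^d$ of the operators
\begin{equation}\label{fib}
(H_\alpha(\vt)f)(v)=(\vk_v+Q(v))f(v)-\sum_{e=(v,u)\in\cA_*}
e^{i(\alpha(e)+\langle\tau(e),\vt\rangle)}f(u)
\end{equation}
on $\ell^2(V_*)$. The band $\sigma_n(H_\alpha)=[\la_n^-,\la_n^+]$ is the range
of the $n$-th smallest eigenvalue of $H_\alpha(\vt)$.

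\subsection{Essential cycles and admissible lengths}\label{ss:cyc}
By a \emph{cycle} we mean a closed path in $\Gamma_*$ without repeated vertices
or edges. It is \emph{essential} if its index, that is, the flux of $\tau$, is
not zero. Let $g$ be the least number of edges in an essential cycle.

A function $x:\cE_*\to[0,\infty)$ is \emph{admissible} if
$\sum_{e\in c}x_e\ge1$ for all essential cycles $c$. A closed path splits into
cycles and pairs $e,\ul e$, so every closed path with non-zero index then has
$x$-length at least $1$.

The invariant $\cI$ of \cite{KS18}, \cite{KS20} is the least number of edges
supporting a 1-form with the same fluxes as $\tau$. A form without fluxes on a
subgraph is a gradient there. Hence $\cI$ is the least number of edges meeting
all essential cycles, that is, the minimum of $\sum_e x_e$ over admissible $x$
with values in $\{0,1\}$. We define
\begin{equation}\label{inv}
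\cI^*=\min_x\sum_{e\in\cE_*}x_e,\qquad
\cJ=\min_x\sum_{e\in\cE_*}\vp(x_e),\qquad
\vp(s)=\begin{cases}\dfrac{\pi s}{1-2s},& s\le\dfrac1{\pi+2},\\[8pt]
1,&\text{otherwise},\end{cases}
\end{equation}
where the minima are over all admissible $x$. By linear programming duality,
$\cI^*$ is the \emph{fractional packing number} of the essential cycles: the
maximum of $\sum_cy_c$ over weights $y_c\ge0$ with $\sum_{c\ni e}y_c\le1$ for
every edge $e$. Since $\min\{s,1\}\le\vp(s)\le\min\{(\pi+2)s,1\}$ and the
constant function $1/g$ is admissible, we have
\begin{equation}\label{comp}
\cI^*\le\cJ\le\min\{\cI,(\pi+2)\cI^*\},\qquad\quad
\cJ\le\frac{\pi\,\#\cE_*}{g-2}\quad\text{if }g\ge3.
\end{equation}

\section{Main results}

\subsection{Estimates of the Lebesgue measure of the spectrum}
We begin with arbitrary periodic graphs.

\begin{theorem}\label{T1}
i) On every periodic graph and for all $\alpha$ and $Q$,
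\begin{equation}\label{main}
|\sigma(H_\alpha)|\le\gS(H_\alpha)\le4\cJ\le\min\{4\cI,\ (4\pi+8)\,\cI^*\}.
\end{equation}
If $g\ge3$, then $\gS(H_\alpha)\le4\pi\,\#\cE_*/(g-2)$.

ii) There are absolute constants $c,C>0$ with the following property. For each
$d$ there exist $\Z^d$-periodic graphs, regular of degree $3$ and with
arbitrarily large $\beta$, such that $\cI=\beta$ and, for every $\alpha$,
$$
\frac{c\,\beta}{\log\beta}\le\sup_Q|\sigma(H_\alpha)|\le4\cJ
\le\frac{C\beta}{\log\beta}\,.
$$

iii) For every $C<8/\sqrt3$ there exist a periodic graph and potentials with
$|\sigma(H_\alpha)|>C\,\cI^*$.
\end{theorem}

\no\textbf{Remarks.} 1) The mean length of a band is at most
$2\pi\max_v\vk_v/(g-2)$. So, for bounded degrees, it tends to zero as
$g\to\infty$, uniformly in the graph, the dimension and the potentials. The
graphs in ii) have $g\to\infty$ and show that this does not follow from
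\eqref{old}.

2) As in \cite{KS17}, we get a bound for the gaps: the set
$[\la_1^-,\la_\nu^+]\setminus\sigma(H_\alpha)$ has measure at least
$\la_\nu^+-\la_1^--4\cJ$.

3) It is natural to guess that $\cI$ can simply be replaced by $\cI^*$ in
\eqref{old}. Since $8/\sqrt3>4$, item iii) disproves this. We do not determine
the best constant in front of $\cI^*$; it lies between $8/\sqrt3$ and $4\pi+8$.

\subsection{Matrix-valued operators}
Consider the periodic operators
\begin{equation}\label{mat}
(Hf)(v)=Q(v)f(v)+\sum_{e=(v,u)\in\cA}A(e)f(u),\qquad f\in\ell^2(V,\C^N),
\end{equation}
with $N\times N$ matrices $Q(v)=Q(v)^*$ and $A(\ul e)=A(e)^*$. The fiber
$H(\vt)$ acts on $\ell^2(V_*,\C^N)$ and is obtained by inserting the factors
$e^{i\langle\tau(e),\vt\rangle}$, as in \eqref{fib}. Let $\|\cdot\|_1$ be the
trace norm. For weights $a_e\ge0$ on $\cE_*$, let $\cI^*(a)$ be the minimum of
$\sum_ea_ex_e$ over admissible $x$.

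\begin{theorem}\label{T2}
i) For every operator \eqref{mat} and every admissible $x$,
\begin{equation}\label{mainmat}
\gS(H)\le4\sum_{e\in\cE_*}\|A(e)\|_1\,\vp(x_e).
\end{equation}

ii) On every periodic graph and for all weights $a$,
$$
4\,\cI^*(a)\le\sup|\sigma(H)|\le\sup\gS(H)\le(4\pi+8)\,\cI^*(a),
$$
where the suprema are over all $N$ and all operators \eqref{mat} with
$\|A(e)\|_1\le a_e$.
\end{theorem}

\no\textbf{Remark.} The class \eqref{mat} contains the Jacobi operators of
\cite{Ku15}, where the trace norm already appears. Up to unitary equivalence it
also contains the weighted operators of \cite[Section 6]{KS17}. For $x$ with
values in $\{0,1\}$, \eqref{mainmat} is the known estimate by removal of edges.

\subsection{The sharp constant for the lattice}
Let $\Gamma$ be the lattice $\Z^d$, and let $\alpha$ and $Q$ have the period
$p_k$ in the $k$-th coordinate. Then $\Gamma_*$ is a discrete torus with
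$\nu=p_1\cdots p_d$ vertices. Its coordinate lines are edge-disjoint essential
cycles, whence $\cI^*=\cJ=\cI=\sum_k\nu/p_k$. So here \eqref{main} coincides
with \eqref{old}. Nevertheless, only the largest term of this sum matters for
the measure of the spectrum.

\begin{theorem}\label{T3}
Fix $d$ and let $p=\min_kp_k$. Then
\begin{equation}\label{lat}
\sup_{\alpha,Q}|\sigma(H_\alpha)|=(4+o(1))\,\frac{p_1\cdots p_d}{p}
\qquad\text{as }p\to\infty,
\end{equation}
uniformly in the other periods. The same holds if $\alpha=0$ is fixed.
\end{theorem}

\no\textbf{Remarks.} 1) For equal periods the known bound $4d\,p^{d-1}$ is
replaced by $(4+o(1))\,p^{d-1}$. For $d=2$ the right side of \eqref{lat} is
$(4+o(1))\max\{p_1,p_2\}$, so the example of Kutsenko \cite{Ku15} is
asymptotically extremal.

2) Some error term is needed, since for $p_1=\dots=p_d=1$ the measure is $4d$.
Our proof uses compactness and gives no rate. It concerns the measure of the
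spectrum only, not the total bandwidth.

\medskip

Section \ref{Sec3} contains the estimate for counting functions. In Section
\ref{Sec4} we prove the upper bounds of all three theorems. The lower bounds
and Theorem \ref{T1}.ii,iii come from the examples in Section \ref{Sec5}.

\section{Counting functions of fiber operators}\label{Sec3}

In this section $\Gamma_*$ is a finite graph without loops, possibly
disconnected, with a $\Z^d$-valued 1-form $\tau$. On the space
$\ell^2(V_*,\C^N)$, of dimension $D=\nu N$, we consider
\begin{equation}\label{rank1}
H(\vt)=Q+\sum_{e\in\cA_*}e^{i\langle\tau(e),\vt\rangle}\,w_e^{}w_{\ul e}^*,
\qquad \|w_e\|^2=\|w_{\ul e}\|^2=a_e .
\end{equation}
Here $Q=\bigoplus_v Q(v)$ is self-adjoint and the vector $w_e$ is supported at
the origin of $e$. We fix integers $r$ and $m_e=m_{\ul e}$ with $0<2m_e<r$, and
assume that
\begin{equation}\label{short}
\text{every closed path with $\textstyle\sum m_e<r$ has zero index.}
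\end{equation}

\subsection{The scattering matrix}
Let $\delta_e$, $e\in\cA_*$, be the standard basis of $\C^{\cA_*}$. Put
$W\delta_e=w_e$ and $P\delta_e=e^{-i\langle\tau(e),\vt\rangle}\delta_{\ul e}$.
Then $P=P^*=P^{-1}$ and $H(\vt)=Q+WPW^*$. For $\Im\la>0$ define
$$
R=(Q-iWW^*-\la)^{-1},\qquad S=1+2iW^*RW .
$$
The matrix $S$ does not depend on $\vt$. Since $R$ is block diagonal, $S$
connects only edges with a common origin.

We now subdivide the edges. Take the space with the orthonormal basis
$\delta_{e,l}$, where $e\in\cA_*$ and $1\le l\le m_e$. Identify $\delta_{e,1}$
with $\delta_e$, and extend $S$ by the identity and $W$ by zero. Put
$$
U=U_\infty S,\qquad U_\infty\delta_{e,l}=\delta_{e,l+1}\quad(l<m_e),\qquad
U_\infty\delta_{e,m_e}=iP\delta_e .
$$
For $e\in\cE_*$ let $\Pi_e$ be the projection onto the span of all
$\delta_{e,l}$ and $\delta_{\ul e,l}$. It commutes with $U_\infty$. On its
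range $U_\infty$ permutes the $2m_e$ basis vectors cyclically, up to phases,
and $U_\infty^{2m_e}=-1$. So the eigenvalues of $U_\infty$ there are simple and
equal to the numbers $e^{i\phi}$ with $\cos m_e\phi=0$.

We write functions on the unit circle as functions of the angle, and put
$$
\psi(\phi)=\frac{\pi-\phi}{2\pi}=-\frac1\pi\arg(1-e^{i\phi}),\qquad0<\phi<2\pi .
$$
Let $\cN(\la,\vt)$ be the number of eigenvalues of $H(\vt)$ below $\la$.

\begin{lemma}\label{Lsc}
i) The matrix $U$ is rational in $\la$, has no poles in $\Im\la\ge0$, and is
unitary for real $\la$.

ii) For real $\la$ and $|n|<r$ the diagonal entries of $U^n$ do not depend
on $\vt$.

iii) There is a function $\cN_0$, independent of $\vt$, such that for each
$\vt$ and all but finitely many real $\la$
\begin{equation}\label{count}
\cN(\la,\vt)=\cN_0(\la)+\Tr\psi(U).
\end{equation}
Moreover, $\int_{-L}^L\cN_0\,d\la=DL-\Tr Q+o(1)$ as $L\to\infty$.
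\end{lemma}

\begin{proof}
i) From $R-R^*=2iR^*(\Im\la+WW^*)R$ we get $S^*S=1-4\Im\la\;W^*R^*RW$. Thus the
rational matrix $S$ is a contraction for $\Im\la>0$ and is unitary on $\R$.

ii) For $n>0$ a diagonal entry of $U^n$ is a sum over closed paths with
$\sum m_e=n$. A path of index $\tau$ depends on $\vt$ only through the factor
$e^{-i\langle\tau,\vt\rangle}$, so \eqref{short} applies. For $n<0$ take
adjoints.

iii) We have $H(\vt)-\la=R^{-1}+W(P+i)W^*$ and, on $\C^{\cA_*}$,
$$
1+(P+i)W^*RW=\tfrac12(1+iP)(1-iPS).
$$
Eliminating the coordinates with $l>1$ gives $\det(1-U)=\det(1-iPS)$. Therefore
$$
\det(H(\vt)-\la)=2^{-\#\cE_*}\det(Q-iWW^*-\la)\,\det(1-U).
$$
For $\Im\la>0$ the first two matrices have their eigenvalues in the open lower
half-plane. The third is then invertible, and has its eigenvalues in the open
right half-plane. With principal logarithms we obtain
$$
\Im\Tr\log(H(\vt)-\la)=\Im\Tr\log(Q-iWW^*-\la)+\Im\Tr\log(1-U).
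$$
Indeed, the difference of the two sides is continuous and lies in $2\pi\Z$. It
tends to $0$ as $\la\to i\infty$, because the spectrum of $U_\infty$ is
symmetric under conjugation. Let $\la$ approach the real axis and divide by
$-\pi$. This gives \eqref{count} with
$$
\cN_0(\la)=\sum_{j=1}^D\Big(\frac12+\frac1\pi\arctan\frac{\la-s_j}{b_j}\Big),
$$
where $s_j-ib_j$, $b_j\ge0$, are the eigenvalues of $Q-iWW^*$. A term with
$b_j=0$ is a step function. The $j$-th term has the integral $L-s_j+o(1)$ over
$[-L,L]$, and $\sum s_j=\Tr Q$.
\end{proof}

\subsection{Majorants and integration over the energy}
Fix an edge $e$ and put
$$
m=m_e,\qquad q=r-2m,\qquad
K_e(\phi)=\cos^2(m\phi)\Big(\frac{\sin(q\phi/2)}{q\sin(\phi/2)}\Big)^2 .
$$
This is an even trigonometric polynomial of degree $r-1$ with $K_e(0)=1$. The
factor $\cos^2(m\phi)$ is what makes the integral over all energies finite.

\begin{lemma}\label{Lmaj}
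There is a real trigonometric polynomial $T_e$ of degree less than $r$ such
that $T_e\ge\psi$ on $(0,2\pi)$ and $T_e(\phi)+T_e(-\phi)=K_e(\phi)$. It
satisfies
\begin{equation}\label{aver}
\lim_{L\to\infty}\int_{-L}^L\Tr\big(\Pi_eT_e(U)\big)\,d\la
=\frac{2\pi a_em_e}{r-2m_e}\,.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $K_e$ has double zeros at $r-1$ nodes in $(0,2\pi)$, placed
symmetrically about $\pi$. Suppose first that the nodes are distinct. Let $T_e$
be the trigonometric polynomial of degree at most $r-1$ which equals $\frac12$
at $0$ and agrees with $\psi$ to first order at the nodes. Consider
$h(\phi)=T_e(\phi)-\frac{\pi-\phi}{2\pi}$ on $[0,2\pi]$. Its derivative is a
non-zero trigonometric polynomial, so it has at most $2r-2$ zeros on a period.
The zero of $h$ at $0$ and its double zeros at the nodes already account for
all of them, by Rolle's theorem. So $h$ has no further zeros, counted with
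multiplicity, and does not change sign. Since $h(2\pi)=1$, we get $h\ge0$. The
polynomial $T_e(\phi)+T_e(-\phi)$ equals $1$ at $0$ and has double zeros at the
nodes, hence it is $K_e$.

If some nodes coincide, separate them symmetrically, change $K_e$ accordingly,
and pass to the limit along a subsequence. This is possible because
$\psi\le T_e\le\psi+K_e$.

To prove \eqref{aver}, put $\epsilon_n=(-1)^l$ if $n=2ml$, $l\in\Z$, and
$\epsilon_n=0$ otherwise. As $\la\to\infty$ we have
$S=1-2i\la^{-1}W^*W+O(\la^{-2})$. Since $e$ is not a loop, $\Pi_eW^*W\Pi_e$ is
$a_e$ times the projection onto the span of $\delta_e,\delta_{\ul e}$. So for
$n\ge0$
$$
\Tr\Pi_e(U^n-U_\infty^n)=-\frac{2in}\la\Tr(\Pi_eU_\infty^nW^*W)+O(\la^{-2})
=-\frac{4ina_e\epsilon_n}\la+O(\la^{-2}).
$$
Close the contour in the upper half-plane, and take complex conjugates for
$n<0$. We find that the linear functional
$$
\Lambda(T)=\lim_{L\to\infty}\int_{-L}^L\Tr\Pi_e\big(T(U)-T(U_\infty)\big)\,d\la
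$$
satisfies $\Lambda(e^{in\phi})=-4\pi a_e|n|\epsilon_n$ for all $n\in\Z$. In
particular, it vanishes on odd polynomials. Further,
$\Lambda(e^{in\phi}\cos^2m\phi)=0$ unless $n=2ml$, and then it equals
$$
2\pi a_em\,(-1)^l\big(|l+1|-2|l|+|l-1|\big).
$$
This is $4\pi a_em$ for $l=0$ and zero otherwise. The second factor of $K_e$
has mean value $1/q$, whence $\Lambda(T_e)=\frac12\Lambda(K_e)=2\pi a_em/q$.
Finally, $\Tr\Pi_eT_e(U_\infty)=\frac12\Tr\Pi_eK_e(U_\infty)=0$ by the
description of the spectrum of $U_\infty$.
\end{proof}

\begin{proposition}\label{Plow}
Under the assumption \eqref{short}, the lower band ends of \eqref{rank1}
satisfy
$$
\sum_{n=1}^D\la_n^-\ge\Tr Q-\sum_{e\in\cE_*}\frac{2\pi a_em_e}{r-2m_e}\,.
$$
\end{proposition}

\begin{proof}
Since $\sum_e\Pi_e=1$ and $\psi(U)\le T_e(U)$, formula \eqref{count} gives
$$
\cN(\la,\vt)\le\cN_0(\la)+\sum_{e\in\cE_*}\Tr\big(\Pi_eT_e(U)\big).
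$$
By Lemma \ref{Lsc}.ii the right side does not depend on $\vt$. For each $n$
choose a point $\vt$ at which the $n$-th eigenvalue equals $\la_n^-$. We see
that the right side is at least $\#\{n:\la_n^-<\la\}$ for all but finitely many
$\la$. For large $L$ the integral of this function over $[-L,L]$ is
$DL-\sum\la_n^-$. It remains to use Lemma \ref{Lsc}.iii and \eqref{aver}.
\end{proof}

\section{Proof of the main results}\label{Sec4}

\subsection{Arbitrary periodic graphs}\mbox{}

\begin{proof}[Proof of Theorems \ref{T2}.i and \ref{T1}.i]
Absorb the loops of zero index into $Q$. Using the singular value decomposition
of $A(e)$, replace each edge by parallel edges of the same index and length
which carry matrices of rank one. This preserves the right side of
\eqref{mainmat} and the admissibility of $x$. Now $H(\vt)$ is given by
\eqref{rank1} with $a_e=\|A(e)\|_1$, except that loops may be present.

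Call $e$ \emph{long} if $x_e\ge1/(\pi+2)$, and \emph{short} otherwise. All
remaining loops are long. Let $H'(\vt)$ be \eqref{rank1} without the long
edges, and let $B=\sum w_ew_e^*$, summed over the long oriented edges. Then $B$
is block diagonal and
$$
H(\vt)\ge H'(\vt)-B,\qquad
\Tr B=2\sum_{e\in\cE_*\text{ long}}a_e\vp(x_e).
$$
Increase the short lengths slightly to rational numbers $m_e/r\in(0,\frac12)$.
Then \eqref{short} holds on the graph of short edges. We apply Proposition
\ref{Plow} to $H'(\vt)-B$ and let $m_e/r\to x_e$. By the minimax principle, the
bands of $H$ satisfy
$$
\sum_n\la_n^-\ge\Tr Q-2\sum_{e\in\cE_*}a_e\vp(x_e).
$$
The same estimate for $-H$ reads $\sum_n\la_n^+\le\Tr Q+2\sum_ea_e\vp(x_e)$.
Subtracting, we obtain \eqref{mainmat}. Since $\vp(s)\le(\pi+2)s$, this also
gives the upper bound in Theorem \ref{T2}.ii. Theorem \ref{T1}.i is the case
$N=1$, $A(e)=-e^{i\alpha(e)}$, combined with \eqref{comp}.
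\end{proof}

\subsection{Thin subsets of the discrete torus}
We turn to Theorem \ref{T3}. Fix $\ve\in(0,\frac12)$. In the rest of this
section $C$ denotes constants depending only on $d$, and $p$ is large in terms
of $d$ and $\ve$.

The idea is as follows. In a bounded energy interval only the vertices with
$Q(v)$ near this interval matter. If they are much more numerous than $p$, the
trivial estimate suffices. Otherwise they form a thin set, which locally can be
crossed in one direction only. The next lemma makes this precise.

Split each coordinate circle $\Z/p_k\Z$ into intervals with between
$\lfloor\log p\rfloor$ and $2\lfloor\log p\rfloor$ points. Their products are
called \emph{boxes}. A vertex is \emph{deep} if its box contains all vertices
within distance $\sqrt{\log p}$ from it. If a direction $j(Y)$ is assigned to a
box $Y$, then $\xi_Y$ is the 1-form which equals $1$ on the edges inside $Y$
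pointing in the positive direction $j(Y)$, equals $-1$ on their inverses, and
vanishes on all other edges.

\begin{lemma}\label{Lgeo}
Let $p\ge p_0(d,\ve)$, $\Omega\subset V_*$ and $\#\Omega\le\ve^{-2}p$. Then
there are a partition into boxes $Y$, directions $j(Y)$, numbers
$c_k(Y)\in[-1,1]$ and real 1-forms $\zeta_k$ with $|\zeta_k|\le5$,
$k=1,\dots,d$, such that:

i) the form $\rho_k=\sum_Yc_k(Y)\xi_Y+\zeta_k$ has the same fluxes as
$p\tau_k$;

ii) with at most $\ve\,\#\Omega$ exceptions, each $v\in\Omega$ is deep and
satisfies $|\zeta_k(e)|\le\ve$ for all $k$ and all edges $e$ at $v$.
\end{lemma}

\begin{proof}
Averaging over translations, we choose the partition so that only a fraction
$o(1)$ of $\Omega$ is not deep.

Let $\#\Omega\le p/4$. The edges of direction $k$ form $p_k$ layers, and at
least $p/2$ layers do not touch $\Omega$. We take $c_k(Y)=0$, and obtain
$\zeta_k$ by spreading the flux $p$ evenly over these layers.

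Suppose now that the lemma fails along a sequence of tori and sets with
$p\to\infty$ and $p/4\le\#\Omega\le\ve^{-2}p$. Embed $\Gamma_*$ into
$\R^d/\Z^d$ by $v\mapsto y=(v_k/p_k)_{k=1}^d$. The edges become segments of
length $|e|\le1/p$. A continuous differential form defines a 1-form on
$\Gamma_*$ by integration, and $dy_k$ has the same fluxes as $\tau_k$. Along a
subsequence, the measures $p^{-1}\sum_{v\in\Omega}\delta_v$ converge weakly to
a finite measure $\mu$.

\emph{Step 1: the directions.} Let $\cR$ be a countable union of Lipschitz
curves with the largest possible $\mu$-measure. Then every Lipschitz curve lies
in $\cR$ up to a $\mu$-null set. We use the following standard facts
\cite[Sections 2.9--2.11]{AFP00}. A Lipschitz curve $\gamma$ has an approximate
tangent line at $\mathcal H^1$-almost every point, and this line is spanned by
$\gamma'(s)$ for almost every $s$ with $\gamma'(s)\ne0$. The tangent lines of
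two curves agree $\mathcal H^1$-almost everywhere on their intersection. Also,
$\gamma'=0$ almost everywhere on the preimage of an $\mathcal H^1$-null set.
Consequently there is a Borel vector field $T$ on $\R^d/\Z^d$, with
$\max_k|T_k|=1$, such that for every Lipschitz curve
\begin{equation}\label{tang}
\gamma'(s)\in\R\,T(\gamma(s))\qquad\text{for almost every }s\in\gamma^{-1}(\cR).
\end{equation}

By Lusin's theorem there are disjoint compact sets $F_1,\dots,F_d$ such that
$T$ is continuous on $F_j$, $|T_j|=1$ on $F_j$, and the complement of
$F=\bigcup F_j$ has $\mu$-measure less than $\ve/8$. Take disjoint closed
neighborhoods $O_j$ of $F_j$. Take continuous functions $c_{kj}$ with values in
$[-1,1]$, supported in $O_j$ and equal to $T_k/T_j$ on $F_j$. Put
$$
\omega_k=\sum_{j=1}^dc_{kj}\,dy_j,\qquad\chi_k=dy_k-\omega_k .
$$
Then $\chi_k(T)=0$ on $F$, and $|\chi_k(z)|\le2|z|$ for all tangent vectors $z$.

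Let $\Omega'$ consist of the points of $\Omega$ at distance less than
$\delta_p$ from $F$. If $\delta_p\to0$ slowly enough, then weak convergence
gives, for large $p$,
\begin{equation}\label{exc}
\#(\Omega\setminus\Omega')\le\ve p/8\le\ve\,\#\Omega/2 .
\end{equation}
Put $w(e)=\frac\ve2|e|$ if $e$ touches $\Omega'$, and $w(e)=(2+\frac\ve2)|e|$
otherwise.

\emph{Step 2: for large $p$, all $k$ and all cycles $c$,}
\begin{equation}\label{cyc}
\Big|\int_c\chi_k\Big|\le\sum_{e\in c}w(e).
\end{equation}
Choose $\delta\in(0,1)$ so that each $\chi_k$ varies by at most $\ve/2$ in norm
on sets of diameter $\delta$. A cycle of length at most $\delta$ is
contractible, so constant forms integrate to zero over it, and \eqref{cyc}
follows.

A longer cycle can be cut into simple arcs with lengths in $[\delta/2,\delta]$.
If \eqref{cyc} fails infinitely often, then for some $k$ there are such arcs
$\gamma_p$, of length $L_p$, with
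\begin{equation}\label{bad}
\Big|\int_{\gamma_p}\chi_k\Big|>\frac{\ve\delta}4+2\|m_p''\| .
\end{equation}
Here $m_p'+m_p''$ is the length measure on $\gamma_p$, the part $m_p'$ is its
restriction to the edges touching $\Omega'$, and $\|\cdot\|$ is the total mass.
Parametrize $\gamma_p$ by $[0,1]$ with constant speed. Along a subsequence
$L_p\to L$, $\gamma_p\to\gamma$ uniformly, $\gamma_p'\to\gamma'$ weakly, and
$m_p'\to m'$, $m_p''\to m''$ weakly. Then $|\gamma'|\le L$, and $m'+m''$ is the
image of $L\,ds$ under $\gamma$.

A simple arc passes each edge at most once, so $m'\le2d\mu$. Moreover, $m'$ is
supported on $F\cap\gamma([0,1])$. By the choice of $\cR$, the measure $m'$ is
therefore carried by $F\cap\cR$. Using \eqref{tang}, we obtain
$$
\lim\Big|\int_{\gamma_p}\chi_k\Big|=\Big|\int_\gamma\chi_k\Big|
\le2L\,\big|\{s:\gamma(s)\notin F\cap\cR\}\big|\le2\|m''\| ,
$$
which contradicts \eqref{bad}.

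\emph{Step 3: the forms.} By \eqref{cyc}, the sum of $w(e)-\chi_k(e)$ along any
closed path is non-negative. Let $f_k(u)$ be the minimum of this sum over the
paths from a fixed vertex to $u$, and put $df_k(e)=f_k(u)-f_k(v)$ for
$e=(v,u)$. Then $\chi_k+df_k\le w$ on both orientations of each edge, that is,
$|\chi_k+df_k|\le w$. The form
$$
\rho_k=p\,(dy_k+df_k)=p\,\omega_k+p\,(\chi_k+df_k)
$$
has the fluxes of $p\tau_k$, and $|\rho_k|\le4$.

For large $p$ a box $Y$ meets at most one set $O_j$. Put $j(Y)=j$, choosing any
$j$ if there is no such set, and $c_k(Y)=(p/p_j)\,c_{kj}(y)$ for some $y\in Y$.
By uniform continuity, $p\,\omega_k-c_k(Y)\xi_Y=o(1)$ on the edges inside $Y$,
uniformly in $Y$. Define $\zeta_k$ by the identity in i). Then $|\zeta_k|\le5$,
and $|\zeta_k|\le\ve/2+o(1)$ on the edges at the deep vertices of $\Omega'$.
With \eqref{exc} this gives ii) for large $p$, a contradiction.
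\end{proof}

\subsection{An estimate for determinants}
We omit the subscript $\alpha$ and include the constant degree $2d$ in $Q$. Fix
$\Omega$ and the objects given by Lemma \ref{Lgeo}. We define the indices by a
rectangular cell which is a union of boxes. Then $\tau_k\in\{0,\pm1\}$, and
$\tau=0$ inside the boxes. This choice affects neither $H(0)$ nor the spectra
of $H(\vt)$.

Let $h_e=-e^{i(\alpha(e)+\langle\tau(e),\vt\rangle)}$. For real $\vt$ and a
real 1-form $\rho$ define the self-adjoint operator
$$
(J(\rho)f)(v)=\sum_{e=(v,u)\in\cA_*}i\rho(e)h_ef(u).
$$
Put
$$
B=\sum_Y|J(\xi_Y)|+b+\ve,\qquad b(v)=\max_k\sum_{e=(v,u)}|\zeta_k(e)| .
$$
This operator does not depend on $\vt$ and is block diagonal with respect to
the boxes. Since $\pm J(\zeta_k)\le b$ and $|c_k(Y)|\le1$, we have for all $k$
and all real $\vt$
\begin{equation}\label{B1}
\ve\le B\le C,\qquad\pm J(\rho_k)\le B-\ve .
\end{equation}
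After a diagonal unitary transformation, $J(\xi_Y)$ is a direct sum of
adjacency matrices of paths. At a deep vertex its moments of order up to
$\sqrt{\log p}$ are those of the adjacency operator on $\Z$. By polynomial
approximation, the diagonal entry of $|J(\xi_Y)|$ at such a vertex is
$\frac1{2\pi}\int_0^{2\pi}|2\cos s|\,ds+o(1)=\frac4\pi+o(1)$. So Lemma
\ref{Lgeo}.ii yields
\begin{equation}\label{B2}
\sum_{v\in\Omega}B_{vv}\le\Big(\frac4\pi+C\ve\Big)\#\Omega .
\end{equation}

For real $\la$ and $\vt$ let $D_\vt(t)=\det(H(\vt)-\la+tB)$. This is a real
polynomial with real zeros, because $B>0$. Denote the zeros of $D_0$ by
$t_1(\la),\dots,t_\nu(\la)$, and put
$$
\eta=p^{-1/2},\qquad G(t)=\log\coth\frac{\pi|t|}{4\eta},\qquad
\Phi(\la)=\sum_{v\in V_*}\frac1{1+(Q(v)-\la)^2}\,.
$$
The function $G$ is the Green function of the strip $|\Im t|<\eta$ with pole at
$0$, restricted to $\R$. It satisfies
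\begin{equation}\label{Gint}
\int_\R G\,dt=\pi\eta,\qquad\int_\R(1+|t|)^2G\,dt\le C\eta .
\end{equation}

\begin{lemma}\label{Ldet}
Let $p\ge p_0(d,\ve)$. If $\la\in\sigma(H)$ and $\Phi(\la)\le p^2$, then
$$
\sum_{n=1}^\nu G(t_n(\la))\ge(1-\ve)\,p\eta .
$$
\end{lemma}

\begin{proof}
Let $t=s+i\eta$, $s\in\R$, and $X=H(\vt)-\la+tB$. Fix $k$, and add $ip\kappa$,
where $-\eta\le\kappa\le\eta$, to the coordinate $\vt_k$ of a real point $\vt$.
By Lemma \ref{Lgeo}.i, $\rho_k=p\tau_k+df$ for some real function $f$. This
function varies by at most $C\log p$ on each box. Conjugation by
$e^{\kappa f}$ turns the coefficients $h_ee^{-p\kappa\tau_k(e)}$ into
$h_ee^{-\kappa\rho_k(e)}$. Hence, in operator norm,
$$
\widetilde X:=e^{\kappa f}Xe^{-\kappa f}
=H(\vt)-\la+tB+i\kappa J(\rho_k)+O\big(\kappa^2+|t\kappa|\log p\big),
$$
where the right side is taken at the real point $\vt$. If $|s|\le\sqrt\eta$,
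the error is $o(\eta)$. If $\kappa=0$, it vanishes for all $s$. In both cases
\eqref{B1} gives
$$
\Im\widetilde X\ge\ve\eta/2,\qquad\|\widetilde X^{-1}\|\le2/(\ve\eta).
$$
In particular, $\mathcal L=\Tr\log X$ is well defined with the principal
logarithm. For $|s|\le\sqrt\eta$ it is holomorphic and $2\pi$-periodic in
$\vt_k$ on the strip $|\Im\vt_k|\le p\eta$.

We have $\partial_{\vt_k}\mathcal L=\Tr(\widetilde X^{-1}E)$, where $E$ has the
coefficients $i\tau_k(e)h_ee^{-\kappa\rho_k(e)}$. Thus $\|E\|\le C$ and the
diagonal of $E$ is zero. Put $R=(Q-\la+i)^{-1}$ and $Z=\widetilde X-R^{-1}$.
Then $\|Z\|\le C(1+|s|)$ and
$$
\widetilde X^{-1}=R-RZR+RZ\widetilde X^{-1}ZR,\qquad\Tr(RE)=0,\qquad
\|R\|_2^2=\Phi(\la)\le p^2,
$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. So in both cases
$|\partial_{\vt_k}\mathcal L|\le p^3(1+|s|)^2$ for large $p$.

For $|s|\le\sqrt\eta$ the zeroth Fourier coefficient of
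$\partial_{\vt_k}\mathcal L$ in $\vt_k$ vanishes, and the $n$-th is at most
$4p^3e^{-|n|p\eta}$. Hence $|\partial_{\vt_k}\mathcal L|\le Cp^3e^{-p\eta}$ at
real points. These bounds hold for every $k$. Integrating from $0$ to a real
point $\vt\in[0,2\pi]^d$, we get
\begin{equation}\label{ratio}
\log\Big|\frac{D_\vt(t)}{D_0(t)}-1\Big|\le
\begin{cases}-p\eta+C\log p,&|s|\le\sqrt\eta,\\
Cp^3(1+|s|)^2,&s\in\R.\end{cases}
\end{equation}
By conjugation the same holds for $t=s-i\eta$.

Choose $\vt$ with $\la\in\sigma(H(\vt))$, so that $D_\vt(0)=0$. We may assume
$D_0(0)\ne0$, since otherwise the sum in the lemma is infinite. Let
$\mathfrak m$ be the harmonic measure of the strip $|\Im t|<\eta$ at $0$. Its
density on each boundary line is $(4\eta\cosh\frac{\pi s}{2\eta})^{-1}$.
Jensen's formula for the polynomials $D_0$ and $D_\vt-D_0$ gives
$$
\int\log|D_0|\,d\mathfrak m-\sum_nG(t_n(\la))=\log|D_0(0)|
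\le\int\log|D_\vt-D_0|\,d\mathfrak m .
$$
Now insert \eqref{ratio}. The part $|s|>\sqrt\eta$ contributes
$O(p^3e^{-p^{1/4}})$, and so $\sum_nG(t_n(\la))\ge p\eta-C\log p$. Since
$p\eta=\sqrt p$, the lemma follows.
\end{proof}

\subsection{The upper bound for the lattice}\mbox{}

\begin{proof}[Proof of the upper bound in Theorem \ref{T3}]
Split $\R$ into intervals $I$ of length $\ve^{-2}$, and put
$$
\Omega_I=\{v\in V_*:\dist(Q(v),I)\le\ve^{-1}\},\qquad
r_I=\sum_{v\notin\Omega_I}\dist(Q(v),I)^{-2}.
$$
On average over the translations of this partition, a vertex belongs to
$1+2\ve$ of the sets $\Omega_I$. So we can fix a partition with
\begin{equation}\label{sums}
\sum_I\#\Omega_I\le(1+2\ve)\nu,\qquad
\sum_Ir_I\le2\nu\sum_{l\ge0}(\ve^{-1}+l\ve^{-2})^{-2}\le C\ve^2\nu .
\end{equation}
Let $\Sigma=\{\la\in\sigma(H):\Phi(\la)\le p^2\}$. We claim that
\begin{equation}\label{win}
p\,|\Sigma\cap I|\le(4+C\ve)\,\#\Omega_I+C\ve^{-1}r_I .
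\end{equation}
This is trivial if $\#\Omega_I>\ve^{-2}p=p|I|$. Otherwise let $B$ be the
operator constructed above for $\Omega=\Omega_I$, and let $P_t$ be the spectral
projection of $H(0)+tB$ for the interval $I$. The ordered eigenvalues of
$H(0)+tB$ are increasing bi-Lipschitz functions of $t$, and their inverses are
the functions $t_n(\la)$. For almost every $t$, the derivatives of the
eigenvalues lying in $I$ add up to $\Tr(BP_t)$. Thus Lemma \ref{Ldet} and a
change of variables give
\begin{equation}\label{sa}
(1-\ve)p\eta\,|\Sigma\cap I|\le\int_I\sum_nG(t_n(\la))\,d\la
=\int_\R G(t)\Tr(BP_t)\,dt .
\end{equation}

Since $\|(H(0)+tB-Q(v))\delta_v\|\le C(1+|t|)$, for $v\notin\Omega$ we have
$$
\|P_t\delta_v\|\le C(1+|t|)/\dist(Q(v),I).
$$
Let $1_\Omega$ be the projection onto $\ell^2(\Omega)$. Then
\begin{align*}
\Tr(BP_t)=\|B^{1/2}P_t\|_2^2
&\le\big(\|B^{1/2}1_\Omega\|_2+C\|(1-1_\Omega)P_t\|_2\big)^2\\
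&\le(1+\ve)\sum_{v\in\Omega}B_{vv}+C\ve^{-1}(1+|t|)^2r_I .
\end{align*}
We substitute this into \eqref{sa} and use \eqref{B2} and \eqref{Gint}. This
proves \eqref{win}.

Finally, $\int\Phi\,d\la=\pi\nu$, so
$|\sigma(H)\setminus\Sigma|\le\pi\nu/p^2$. Summing \eqref{win} over $I$ with
the help of \eqref{sums}, we obtain $|\sigma(H)|\le(4+C\ve)\nu/p$ for all
$p\ge p_0(d,\ve)$.
\end{proof}

\section{Examples and sharpness of the estimates}\label{Sec5}

\subsection{Packings of cycles}
We separate cycles by large potentials, as Kutsenko \cite{Ku15} did for $\Z^2$.

\begin{proposition}\label{Ppack}
Let $\Gamma_*$ have no loops or multiple edges and contain $k$ vertex-disjoint
essential cycles. Then $\sup_Q|\sigma(H_\alpha)|\ge4k$ for every $\alpha$.
\end{proposition}

\begin{proof}
A chord splits an essential cycle into two shorter cycles, at least one of
which is essential. So we may assume that the cycles have no chords. Put
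$\vk_v+Q(v)=jM$ on the $j$-th cycle, $1\le j\le k$, and $\vk_v+Q(v)=0$
elsewhere. As $M\to\infty$, the eigenvalues of $H_\alpha(\vt)$ near $jM$ differ
by $O(1/M)$, uniformly in $\vt$, from the eigenvalues of its compression to the
$j$-th cycle. If this cycle has $n$ vertices, the latter are
$jM-2\cos\frac{\phi+2\pi l}n$, $1\le l\le n$, where $\phi$ is the flux of
$\alpha+\langle\tau,\vt\rangle$. The cycle is essential, so $\phi$ takes all
values. Hence the bands near $jM$ cover a set of measure $4+o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T3}]
For $p\ge3$ apply Proposition \ref{Ppack} to the $\nu/p$ coordinate lines in a
direction with the period $p$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T2}.ii]
By duality there are weights $y_c\ge0$ on the essential cycles with
$\sum_cy_c=\cI^*(a)$ and $\sum_{c\ni e}y_c\le a_e$. Label the coordinates of
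$\C^N$ by these cycles. Let $Q(v)=\diag(q_c)$, and let $A(e)$ be diagonal, with
the entry $y_c$ if $e\in c$ and $0$ otherwise. Then $\|A(e)\|_1\le a_e$. The
preimage of $c$ in $\Gamma$ is a disjoint union of two-sided infinite paths, so
$\sigma(H)=\bigcup_c[q_c-2y_c,q_c+2y_c]$. If the numbers $q_c$ are far apart,
this set has measure $4\cI^*(a)$.
\end{proof}

\subsection{Graphs without short cycles}\mbox{}

\begin{proof}[Proof of Theorem \ref{T1}.ii]
By Erd\H os and Sachs \cite{ES63}, there are arbitrarily large connected simple
$3$-regular graphs $\Gamma_*$ in which every cycle has at least $c\log\nu$
edges. Here $\#\cE_*=3\nu/2$ and $\beta=\nu/2+1$. Let
$\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\Z^d$. Put $\tau=0$
on a spanning tree, orient the other $\beta$ edges, and give them the indices
$$
\mathbf e_1,\ \dots,\ \mathbf e_{d-1},\ \mathbf e_d,\ 2\mathbf e_d,\
4\mathbf e_d,\ \dots,\ 2^{\beta-d}\mathbf e_d .
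$$
This defines a connected periodic graph on $V_*\times\Z^d$. No non-empty signed
sum of distinct indices from this list vanishes. So all cycles are essential,
and $\cI=\beta$. On the other hand, $\cJ\le C\beta/\log\beta$ by \eqref{comp}.

Let $k$ be the largest number of vertex-disjoint cycles in $\Gamma_*$. By
Erd\H os and P\'osa \cite{EP65}, some $Ck\log(k+1)$ vertices meet all cycles.
The edges at these vertices also meet all cycles, so $\beta\le3Ck\log(k+1)$.
Thus $k\ge c\beta/\log\beta$, and Proposition \ref{Ppack} applies.
\end{proof}

\subsection{The constant in front of $\cI^*$}\mbox{}

\begin{proof}[Proof of Theorem \ref{T1}.iii]
Let $k\ge3$, $d=k-1$ and $h=2/\sqrt3$. In $\C^k$ take the orthonormal basis
$f_n=k^{-1/2}(e^{2\pi ijn/k})_{j=0}^{k-1}$, $0\le n<k$, and define self-adjoint
matrices by
$$
M_0f_n=2nh\,f_n,\qquad M_1f_n=(2n+1)h\,f_n .
$$
The graph $\Gamma_*$ has the vertices $u_j,v_j$ and the edges $e_j=(u_j,v_j)$,
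$0\le j<k$. We put $\alpha(e_j)=0$, $\tau(e_0)=0$ and $\tau(e_j)=\mathbf e_j$
for $j\ge1$. Every complex number is a non-empty finite sum of numbers of
modulus one. So we can join each pair $u_j,u_l$ and each pair $v_j,v_l$ by
multiple edges of zero index, and choose $Q$ and the values of $\alpha$ on
these edges, in such a way that
$$
H_\alpha(\vt)=\begin{pmatrix}M_0&-E\\-E^*&M_1\end{pmatrix},\qquad
E=\diag(1,e^{i\vt_1},\dots,e^{i\vt_{k-1}}).
$$
The periodic graph is connected. Every essential cycle contains at least two of
the edges $e_j$, so $\cI^*\le k/2$.

By the choice of $h$, the matrix
$$
Z_l=\begin{pmatrix}lh&-1\\-1&(l+1)h\end{pmatrix}
$$
has the eigenvalues $(l-\frac12)h$ and $(l+\frac32)h$. At $\vt=0$ the operator
$H_\alpha(\vt)$ splits into the blocks $Z_0,Z_2,\dots,Z_{2k-2}$. At the point
$\vt_j=2\pi j/k$ we have $Ef_n=f_{n+1}$, where $f_k=f_0$. There it splits into
$Z_1,Z_3,\dots,Z_{2k-3}$ and one more block, with one eigenvalue below $0$ and
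one above $(2k-1)h$.

Label the eigenvalues in increasing order by $l=0,\dots,2k-1$. For
$1\le l\le2k-2$ the $l$-th eigenvalue equals $(l-\frac12)h$ at one of these two
points and $(l+\frac12)h$ at the other. Therefore $\sigma(H_\alpha)$ contains
$[\frac12h,(2k-\frac32)h]$, and
$$
|\sigma(H_\alpha)|\ge\frac{4(k-1)}{\sqrt3}
\ge\frac8{\sqrt3}\Big(1-\frac1k\Big)\cI^* .
$$
It remains to take $k$ large. The factor exceeds $4$ already for $k=8$.
\end{proof}

\end{document}
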